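\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\e{\mathbf e}
\DeclareMathOperator{\hdim}{dim_{\mathrm H}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nt}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\allowdisplaybreaks[2]

\title[Shrinking targets on algebraic subspaces]{Hausdorff dimension
of shrinking target sets on algebraic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

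\begin{document}

\begin{abstract}
Let $T$ be an expanding diagonal matrix with positive integer entries.
On any linear subspace spanned by real algebraic vectors, we find the
Hausdorff dimension of the set of points whose $T$-orbits modulo $1$
approach the origin at a given exponential rate. The formula holds for
all but finitely many rates, and for every rate on lines. In particular,
\[
  \{\, x\in\R : \max(\|2^nx\|,\|3^nx\|)<3^{-\lambda n}
  \text{ for infinitely many } n \,\}
\]
has dimension $(1-\lambda)/(1+\lambda)$ for $0<\lambda\le1$. For
$\lambda>1-\log2/\log3$, this had been announced only under the $abc$
conjecture. We also show that the formula does not extend to all
bi-Lipschitz curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a metric space to itself, and let $(B_n)$ be balls
whose radii tend to zero. The shrinking target problem of Hill and Velani
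\cite{HV95} asks for the size of the set of points $x$ with $T^nx\in B_n$
for infinitely many $n$. We consider it for the map of the torus induced by
\[
  T=\diag(b_1,\ldots,b_d),\qquad 2\le b_1\le\ldots\le b_d,\quad b_i\in\Z.
\]
Let $\|x\|$ be the distance from $x\in\R^d$ to $\Z^d$ in the maximum norm.
Given a positive function $\psi$ and points $z_n\in\R^d$, put
\[
  W=\{\,x\in\R^d:\|T^nx-z_n\|<\psi(n)\text{ for infinitely many }n\,\}.
\]
We write
\[
  \beta_i=\log b_i,\qquad
  \tau=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n},\qquad
  w_i=\beta_i+\tau,
\]
and always assume that $0<\tau<\infty$. The dimension of $W$ itself is known.

\begin{theorem}[\cite{HV99,LLVZ,HPWZ}]\label{thm:torus}
If $\psi(n)=e^{-\tau n}$, then
\[
  \hdim W=\min_{1\le k\le d}\frac1{w_k}\Bigl(k\beta_k+\sum_{j>k}\beta_j
  -\sum_{j=1}^d(\beta_j-w_k)_+\Bigr).
\]
\end{theorem}

The problem is harder when the coordinates of $x$ depend on each other.
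Li, Liao, Velani and Zorin \cite[Problem~2]{LLVZ} asked for a Hausdorff
theory of $M\cap W$, where $M$ is a submanifold and $z_n=0$. They announced
results for planar curves, of which the following is the model case.

\begin{theorem}[Announced in \cite{LLVZ}]\label{thm:abc}
For $0<\lambda\le1-\log2/\log3$, the set
\[
  \{\,x\in[0,1]:\max(\|2^nx\|,\|3^nx\|)<3^{-\lambda n}
  \text{ for infinitely many }n\,\}
\]
has Hausdorff dimension $(1-\lambda)/(1+\lambda)$. If the $abc$ conjecture
is true, then the same holds for all $0<\lambda\le1$.
\end{theorem}

The threshold has a geometric meaning. At time $n$, the preimages of the
target form a grid of small rectangles. If $\tau<\beta_2-\beta_1$, then a
line of non-zero slope meets a rectangle in every column of the grid. For
larger $\tau$, whether it does so is a question of arithmetic. In the range
$\beta_2-\beta_1<\tau\le\beta_2$, the dimension formula announced in
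\cite{LLVZ} is for lines of rational slope and depends on the $abc$
conjecture. The authors expected that this conjecture could be avoided, and
suspected that the formula holds for all bi-Lipschitz curves.

For the unrestricted problem, rectangular targets were treated in
\cite{LLVZ,LLVWZ}. Hu, Huang, Li and Wu \cite{HHLW} considered sequences of
matrices $A_n$ and pointed out the role of the successive minima of
$A_n^{-1}\Z^d$. A recent survey is \cite{HHL}. We know of no earlier
unconditional proof of the second part of Theorem~\ref{thm:abc}, and of no
dimension formula for general algebraic subspaces.

Our approach comes from the work of Hu and Persson \cite{HP} on recurrence
for hyperbolic automorphisms of $\T^2$. Their level sets consist of thin
ellipses centred on a lattice. The ellipses point in an algebraic direction,
so Liouville's theorem keeps them apart, and the separation yields a bound
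on Riesz energies. Such a bound places the limsup set in Falconer's class
$\mathcal G^s$ of sets with large intersections \cite{Fal}, by the next
lemma. Sets in $\mathcal G^s$ have dimension at least $s$. The class is
closed under countable intersections and under passing to larger $G_\delta$
sets, and $\mathcal G^s=\bigcap_{\sigma<s}\mathcal G^\sigma$.

\begin{lemma}[{\cite[Lemma~2.1]{Per}, see also \cite{PR}}]\label{lem:energy}
Let $E_n\subset\T^\ell$ be open, and let $\mu_n$ be probability measures
with $\mu_n(E_n)=1$ which converge weakly to Lebesgue measure. If
\[
  \sup_n\iint|x-y|^{-s}\,\mathrm d\mu_n(x)\,\mathrm d\mu_n(y)<\infty,
\]
then $\limsup_nE_n\in\mathcal G^s(\T^\ell)$.
\end{lemma}

In our problem the algebraic direction is that of $M$, and the lattice
$T^{-n}\Z^d$ is distorted at the primes which divide $\det T$. We replace
Liouville's theorem by the $p$-adic Subspace Theorem, which controls both
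effects at once.

We now define the quantities in the formula. A linear subspace of $\R^d$ is
\emph{algebraic} if it is spanned by vectors with real algebraic
coordinates, and \emph{rational} if it is spanned by rational vectors. Let
$L$ be an algebraic subspace of dimension $\ell$, and let
$\e_1,\ldots,\e_d$ be the standard basis. For $a,t\ge0$, a prime $p$ and an
integer $j\ge1$, put
\begin{gather*}
  C_a=\Span\{\e_i:w_i\le a\},\qquad
  G_{p,j}=\Span\{\e_i:p^j\mid b_i\},\\
  F_{t,a}=\begin{cases}C_a&\text{if }a<t,\\ C_a+L&\text{if }a\ge t.
  \end{cases}
\end{gather*}
For a rational subspace $U$, let
\begin{equation}\label{eq:D}
  D_t(U)=\sum_{p,j}\dim(U\cap G_{p,j})\log p
  -\int_0^\infty\bigl(\dim U-\dim(U\cap F_{t,a})\bigr)\,\mathrm da.
\end{equation}
As $U$ varies, only finitely many functions $t\mapsto D_t(U)$ occur. Put
\begin{gather*}
  N(t)=\max_UD_t(U),\qquad
  \varphi(t)=N(0)-N(t)+\int_0^t\dim(L\cap C_a)\,\mathrm da,\\
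  s(L)=\min_{1\le k\le d}\frac{\varphi(w_k)}{w_k}.
\end{gather*}
We will see that the rational subspaces which maximise $D_0$ have a smallest
member. We denote it by $U_L$. The decreasing sequence $L_0=L$,
$L_{k+1}=L_k\cap U_{L_k}$ stops at an algebraic subspace $L_\infty$.
Finally, let $\mathcal E$ be the finite set of numbers
\[
  \frac1{\#I}\log\frac{q}{\prod_{i\in I}b_i},
\]
where $\varnothing\ne I\subset\{1,\ldots,d\}$ and $q$ is a positive divisor
of $\det T$.

\begin{theorem}\label{main}
Let $L\subset\R^d$ be an algebraic subspace, let $\gamma\in\R^d$, and put
$M=\gamma+L$.
\begin{enumerate}
\item[(i)] For every $\gamma$ and every sequence $(z_n)$, we have
  $\hdim(M\cap W)\le s(L)$.
\item[(ii)] If $U_L=\R^d$, then for every $\gamma$ and every $(z_n)$,
  \[
    \hdim(M\cap W)=s(L).
  \]
  If $\gamma=0$ and $z_n=0$ for all $n$, then it suffices that
  $L\subset U_L$.
\item[(iii)] Let $z_n=0$ for all $n$. If $\tau\notin\mathcal E$, then
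  \[
    \hdim(L\cap W)=s(L_\infty).
  \]
  If $L$ is a line, then $\hdim(L\cap W)=s(L)$ for every $\tau$.
\end{enumerate}
\end{theorem}

In (ii), the set also has the large intersection property in $M$, see
Theorem~\ref{thm:lower}. For $L=\R^d$, the number $s(L)$ is the one in
Theorem~\ref{thm:torus}. The formula is explicit in the following cases.

\begin{corollary}\label{cor:plane}
Let $d=2$, and let $M$ be a line whose slope is a non-zero real algebraic
number. Put $g=\log\gcd(b_1,b_2)$ if the slope is rational, and $g=0$
otherwise. Suppose that $g=0$, or that $\tau<\beta_2-g$, or that $0\in M$
and $z_n=0$ for all $n$. Then
\[
  \hdim(M\cap W)=\min\Bigl\{\frac{\beta_1}{\beta_1+\tau},\,
  \frac{\max\{\beta_2-\tau,\,g\}}{\beta_2+\tau}\Bigr\}.
\]
In particular, Theorem~\ref{thm:abc} holds without the $abc$ conjecture.
\end{corollary}

\begin{corollary}\label{cor:higher}
Let $L$ be algebraic, and let $M=\gamma+L$ and $(z_n)$ be arbitrary.
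\begin{enumerate}
\item[(a)] If $b_1,\ldots,b_d$ are pairwise coprime and $L$ is a line
  contained in no coordinate hyperplane, then
  \[
    \hdim(M\cap W)=\max\Bigl\{0,\ \min_{1\le k\le d}
    \frac{\beta_k-(k-1)\tau}{\beta_k+\tau}\Bigr\}.
  \]
\item[(b)] If $b_1=\ldots=b_d$ and $d\dim(U\cap L)\le\ell\dim U$ for every
  rational $U$, then
  \[
    \hdim(M\cap W)=\max\Bigl\{0,\ \ell-\frac{d\tau}{\beta_1+\tau}\Bigr\}.
  \]
\end{enumerate}
\end{corollary}

The suspected extension to bi-Lipschitz curves fails in both directions.

\begin{theorem}\label{thm:curves}
Let $d=2$, $b_1<b_2$, $z_n=0$ and $\psi(n)=e^{-\tau n}$, where
$\tau>\beta_2-\beta_1$.
\begin{enumerate}
\item[(a)] There is a $C^1$ function $f\colon\R\to\R$ with
  $\frac12<f'<\frac32$ whose graph does not meet $W$.
\item[(b)] For all $\alpha$ in a dense $G_\delta$ subset of $(1,2)$, the
  line $y=\alpha x$ meets $W$ in a set of dimension at least
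  $\beta_1/(\beta_2+\tau)$.
\end{enumerate}
\end{theorem}

Indeed, for coprime $b_1,b_2$ and $\beta_2-\beta_1<\tau<\beta_2$,
Corollary~\ref{cor:plane} gives the value $(\beta_2-\tau)/(\beta_2+\tau)$,
which lies strictly between $0$ and $\beta_1/(\beta_2+\tau)$.

\begin{remark}
If $U_L\ne\R^d$, then the dimension may depend on $\gamma$. For example, let
$b_1=b_2=b$ and $z_n=0$. The diagonal meets $W$ in a set of positive
dimension, while the line $y=x+1/(b+1)$ does not meet $W$ when
$\psi(n)=e^{-\tau n}$. In the setting of (iii), one case is left open. If
$\tau\in\mathcal E$, $\ell\ge2$ and $L\not\subset U_L$, we only obtain
$s(L_\infty)\le\hdim(L\cap W)\le s(L)$.
\end{remark}

Let
\[
  E_n=\{\,x\in M:\|T^nx-z_n\|<\psi(n)\,\},
\]
so that $M\cap W=\limsup_nE_n$. Each component of $E_n$ corresponds to a
point of a translate of $T^{-n}\Z^d$ which lies close to $M$.

In Section~\ref{sec:lattice} we count such points. Sections~\ref{sec:upper}
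and~\ref{sec:lower} contain the upper and the lower bound in
Theorem~\ref{main}. The corollaries and Theorem~\ref{thm:curves} are proved
in Section~\ref{sec:examples}.

\begin{nt}
We write $f_n\lesssim g_n$ if $f_n\le Cg_n$ with $C$ independent of $n$, and
$f_n\asymp g_n$ if also $g_n\lesssim f_n$. Sets $A_n$ and $B_n$ are
\emph{comparable} if $C^{-1}B_n\subset A_n\subset CB_n$. We fix a basis of
$L$ consisting of algebraic vectors, and use it to identify $L$ and $M$ with
$\R^\ell$. The maximum norm $|\cdot|$, balls and Lebesgue measure $\L$ on
these spaces refer to this identification.
\end{nt}

\section{Lattice points}\label{sec:lattice}

In the first two subsections the setting is slightly more general. The
entries $b_i$ of $T$ are arbitrary positive integers, and we are given
algebraic vectors $v_1,\ldots,v_r$ which span $\R^d$, together with
\emph{weights} $\theta_1,\ldots,\theta_r\ge0$. Put
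\[
  \Lambda_n=T^{-n}\Z^d,\qquad
  K_n=\Bigl\{\sum_ky_ke^{-\theta_kn}v_k:|y_k|\le1\Bigr\}.
\]
Let $F_a=\Span\{v_k:\theta_k\le a\}$, and define $D(U)$ by \eqref{eq:D} with
$F_a$ in place of $F_{t,a}$. Then $D$ takes finitely many values. For any
subspace $F$, the space $(U+U')\cap F$ contains $(U\cap F)+(U'\cap F)$.
Hence
\begin{equation}\label{eq:super}
  D(U+U')+D(U\cap U')\ge D(U)+D(U').
\end{equation}
Let $S$ be the set of primes dividing $\det T$.

\subsection{Volumes}

Let $V\subset U$ be rational subspaces, let $\pi\colon\R^d\to\R^d/V$ be the
projection, and put $X=\pi(U)$ and $m=\dim X$. Write
\[
  \Lambda_n^X=\pi(\Lambda_n)\cap X=\pi(\Lambda_n\cap U),\qquad
  K_n^X=\pi(K_n)\cap X=\pi(K_n\cap U).
\]
We choose coordinates on $X$ in which $\Lambda_0^X=\Z^m$. Define a positive
integer $q(U,V)$ by
\[
  \log q(U,V)=\sum_{p,j}\bigl(\dim(U\cap G_{p,j})-\dim(V\cap G_{p,j})\bigr)
  \log p.
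\]
It divides $\det T$, since $\sum_{p,j}\dim G_{p,j}\log p=\log\det T$.

\begin{lemma}\label{lem:boxes}
For each $p\in S\cup\{\infty\}$ there are linearly independent linear forms
$\xi_{p,1},\ldots,\xi_{p,m}$ on $X$ and real numbers
$c_{p,1},\ldots,c_{p,m}$ with the following properties. The coefficients of
the forms are real algebraic if $p=\infty$, and rational otherwise.
\begin{enumerate}
\item[(a)] $K_n^X$ is comparable to
  $\{x:|\xi_{\infty,i}(x)|\le e^{c_{\infty,i}n}\text{ for all }i\}$.
\item[(b)] $|\xi_{p,i}(x)|_p\lesssim e^{c_{p,i}n}$ for $p\in S$ and
  $x\in\Lambda_n^X$, and $[\Lambda_n^X:\Lambda_0^X]\asymp q(U,V)^n$.
\item[(c)] $\sum_{p,i}c_{p,i}=D(U)-D(V)$, and
  $\vol K_n^X/\covol\Lambda_n^X\asymp e^{(D(U)-D(V))n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two flags in a vector space have a common adapted basis. So there is a
basis $f_1,\ldots,f_d$ of algebraic vectors such that each of $V$, $U$ and
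$F_a$ is spanned by a subset of it. Give $f_k$ the weight
$\omega_k=\min\{a:f_k\in F_a\}$. Each $v_k$ is a linear combination of
vectors $f_i$ with $\omega_i\le\theta_k$, and each $f_k$ is a linear
combination of vectors $v_i$ with $\theta_i\le\omega_k$. Therefore $K_n$ is
comparable to the box
\[
  \Bigl\{\sum_ky_kf_k:|y_k|\le e^{-\omega_kn}\Bigr\}.
\]
Intersecting this box with $U$ and applying $\pi$ deletes all coordinates
except those with $f_k\in U\setminus V$. We take the remaining coordinates
as the forms $\xi_{\infty,i}$, and the corresponding numbers $-\omega_k$ as
the $c_{\infty,i}$. This proves (a). Note also that
\begin{equation}\label{eq:weights}
  \sum_{f_k\in U}\omega_k
  =\int_0^\infty\bigl(\dim U-\dim(U\cap F_a)\bigr)\,\mathrm da,
\end{equation}
and similarly for $V$.

For $p\in S$, choose a rational basis $g_1,\ldots,g_d$ adapted to
$V\subset U$ and to the flag $(G_{p,j})_j$. Let $\nu_k$ be the number of
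$j\ge1$ with $g_k\in G_{p,j}$. The module
$\Lambda_n\otimes\Z_p=\bigoplus_ib_i^{-n}\Z_p\e_i$ lies between two fixed
multiples of $\bigoplus_kp^{-\nu_kn}\Z_pg_k$, by the argument just given.
Tensoring with $\Z_p$ commutes with intersecting with $U$ and with applying
$\pi$. So $\Lambda_n^X\otimes\Z_p$ lies between two fixed multiples of
\[
  \bigoplus_{g_k\in U\setminus V}p^{-\nu_kn}\Z_p\,\pi(g_k).
\]
We take the coordinates in this basis as the $\xi_{p,i}$, and the numbers
$\nu_k\log p$ as the $c_{p,i}$. Then
$\sum_{p\in S}\sum_ic_{p,i}=\log q(U,V)$. For $p\notin S$, the module
$\Lambda_n^X\otimes\Z_p$ does not depend on $n$. The index in (b) is the
product of the local indices, so (b) follows. Part (c) follows from (a), (b)
and \eqref{eq:weights}.
\end{proof}

\subsection{The number of lattice points}

We use Schlickewei's $p$-adic version of Schmidt's Subspace Theorem.

\begin{theorem}[{\cite{Sch}, see also \cite[Chapter~7]{BG}}]\label{thm:ST}
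Let $m\ge2$ and $\varepsilon>0$. For each $p\in S\cup\{\infty\}$, let
$\xi_{p,1},\ldots,\xi_{p,m}$ be linearly independent linear forms in $m$
variables, with real algebraic coefficients if $p=\infty$ and rational
coefficients otherwise. Then the non-zero $y\in\Z^m$ with
\[
  \prod_{p\in S\cup\{\infty\}}\prod_{i=1}^m|\xi_{p,i}(y)|_p
  \le|y|^{-\varepsilon}
\]
lie in finitely many proper subspaces of $\Q^m$.
\end{theorem}

The next lemma and proposition are a form of the parametric subspace
theorem. The use of a filtration by slopes is due to Faltings and
W\"ustholz \cite{FW}; see also \cite{EF,BS}. We derive the statements that
we need from Theorem~\ref{thm:ST}.

\begin{lemma}\label{lem:subspace}
Let $V$ be rational, let $\pi\colon\R^d\to\R^d/V$ be the projection, and let
$\eta\in\R$. Suppose that
$x_n\in\pi(\Lambda_n)\cap e^{(\eta+o(1))n}\pi(K_n)$ for $n$ in an infinite
set. Then there is a rational subspace $U\supset V$ such that
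$x_n\in\pi(U)$ for infinitely many $n$, and
\[
  D(U)-D(V)+\eta(\dim U-\dim V)\ge0.
\]
\end{lemma}

\begin{proof}
Among the rational $U\supset V$ such that $x_n\in\pi(U)$ for infinitely many
$n$, take one of least dimension, and discard the other $n$. Put $X=\pi(U)$
and $m=\dim X$. We may assume that $m\ge1$. By minimality, a proper rational
subspace of $X$ contains $x_n$ for only finitely many $n$. In particular
$x_n\ne0$ for large $n$.

Suppose that $D(U)-D(V)+\eta m=-2\delta<0$. The vectors
$y_n=(\det T)^nx_n$ lie in $\Lambda_0^X=\Z^m$, and $|y_n|\le e^{Cn}$ for some
$C>0$. By the product formula and Lemma~\ref{lem:boxes}, for large $n$,
\[
  \prod_{p,i}|\xi_{p,i}(y_n)|_p=\prod_{p,i}|\xi_{p,i}(x_n)|_p
  \le e^{-\delta n}\le|y_n|^{-\delta/C}.
\]
If $m\ge2$, then Theorem~\ref{thm:ST} contradicts the minimality of $U$. If
$m=1$, then the left-hand side is a positive constant times
$\prod_{p\in S\cup\{\infty\}}|y_n|_p\ge1$, so it cannot tend to zero.
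\end{proof}

\begin{proposition}\label{prop:count}
Let $N=\max_UD(U)$. There is a smallest rational subspace $U_*$ with
$D(U_*)=N$, and the following hold.
\begin{enumerate}
\item[(a)] If $c_n=e^{o(n)}$, then
  $\#(\Lambda_n\cap c_nK_n)=e^{(N+o(1))n}$.
\item[(b)] There is $\delta_0>0$ such that
  $U_*\subset\Lambda_n+e^{-\delta_0n}K_n$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a chain of rational subspaces $\{0\}=V_0\subset V_1\subset\ldots$
which ends at $\R^d$. Given $V_{k-1}$, let $V_k$ maximise the slope
\[
  \frac{D(U)-D(V_{k-1})}{\dim U-\dim V_{k-1}}
\]
among rational $U\supsetneq V_{k-1}$, and let $\sigma_k$ be the maximum.
Since $V_{k+1}$ was a competitor at step $k$, we have
$\sigma_{k+1}\le\sigma_k$. Let $k_0$ be the number of positive slopes, and
put $U_*=V_{k_0}$. With $X_k=V_k/V_{k-1}$ and $m_k=\dim X_k$, we have
$D(U_*)=\sum_km_k(\sigma_k)_+$.

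Let $\varepsilon>0$. For large $n$, the body
$e^{-(\sigma_k+\varepsilon)n}K_n^{X_k}$ contains no non-zero point of
$\Lambda_n^{X_k}$. Otherwise Lemma~\ref{lem:subspace} would give a subspace
$U\supsetneq V_{k-1}$ of slope at least $\sigma_k+\varepsilon$. So the first
minimum of $K_n^{X_k}$ with respect to $\Lambda_n^{X_k}$ is at least
$e^{-(\sigma_k+o(1))n}$. By Minkowski's second theorem \cite{Cas} and
Lemma~\ref{lem:boxes}(c), the product of the $m_k$ successive minima is
$\asymp e^{-m_k\sigma_kn}$. Hence all of them are $e^{-(\sigma_k+o(1))n}$.
A packing argument with the first minimum gives
\begin{equation}\label{eq:pack}
  \#(\Lambda_n^{X_k}\cap c_nK_n^{X_k})\le e^{(m_k(\sigma_k)_++o(1))n}
\end{equation}
for every $c_n=e^{o(n)}$. The last minimum bounds the covering radius up to
the factor $m_k$, so
\begin{equation}\label{eq:cover}
  X_k=\Lambda_n^{X_k}+e^{-(\sigma_k+o(1))n}K_n^{X_k}.
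\end{equation}

Two points of $\Lambda_n\cap V_k\cap c_nK_n$ with the same image in $X_k$
differ by a point of $\Lambda_n\cap V_{k-1}\cap2c_nK_n$. By \eqref{eq:pack}
and induction on $k$,
\[
  \#(\Lambda_n\cap c_nK_n)\le e^{(D(U_*)+o(1))n}.
\]
In the other direction, a symmetric convex body $K$ in an $m$-dimensional
space contains at least $2^{-m}\vol K/\covol\Lambda$ points of a lattice
$\Lambda$, by Blichfeldt's theorem \cite{Cas}. Applying this in a rational
subspace $U$ and using Lemma~\ref{lem:boxes}(c), we get
$\#(\Lambda_n\cap c_nK_n)\ge e^{(D(U)+o(1))n}$. Thus $D(U_*)=N$, and (a)
holds.

By \eqref{eq:cover}, every point of $V_k$ lies in
$\Lambda_n+e^{-(\sigma_k+o(1))n}K_n+V_{k-1}$. Applying this for
$k=k_0,\ldots,1$ gives (b).

Finally, suppose that $D(U)=N$ and $U_*\not\subset U$. Let $k\le k_0$ be the
least index with $V_k\not\subset U$. Then
$V_{k-1}\subset U\cap V_k\subsetneq V_k$. Since $\sigma_k$ is maximal and
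positive, $D(U\cap V_k)<D(V_k)$. Now \eqref{eq:super} gives
$D(U+V_k)>N$, which is impossible.
\end{proof}

\subsection{The measure of the level sets}

We return to the setting of the introduction. Put
\[
  Q_n=T^{-n}[-e^{-\tau n},e^{-\tau n}]^d,\qquad
  P_n(t)=\{\,y\in L:|y|\le e^{-tn}\,\}.
\]
The body $K_n(t)=P_n(t)+Q_n$ is of the type considered above. It is
generated by the vectors $\e_i$ with weights $w_i$ and by the basis of $L$
with weight $t$, and the associated function $D$ is $D_t$. In particular,
$U_L$ exists.

\begin{lemma}\label{lem:phi}
We have $0\le s(L)\le\ell$ and $\varphi(t)\ge s(L)t$ for all $t\ge0$.
Moreover, $\varphi(t)=t\dim(L\cap U_L)$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:D},
\begin{equation}\label{eq:Dt}
  D_t(U)=D_0(U)-\int_0^t\bigl(\dim(U\cap(C_a+L))-\dim(U\cap C_a)\bigr)\,
  \mathrm da.
\end{equation}
So $N$ is non-increasing and $\varphi$ is non-decreasing, with
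$\varphi(0)=0$. For $t\le w_1$, we have $D_t(U)=D_0(U)-t\dim(U\cap L)$, and
hence $\varphi(w_1)\le\ell w_1$. Thus $0\le s(L)\le\ell$. For small $t$, the
maximum of $D_t$ is attained at a subspace which maximises $D_0$. All such
subspaces contain $U_L$, which gives the last statement.

Between consecutive points of $\{0,w_1,\ldots,w_d\}$, each $D_t(U)$ is
affine in $t$, so $\varphi(t)-s(L)t$ is concave. It is non-negative at these
points, and on $[w_d,\infty)$ it has slope $\ell-s(L)\ge0$.
\end{proof}

Let $a_1,\ldots,a_\ell$ be the numbers with
$\#\{j:a_j\le a\}=\dim(L\cap C_a)$ for all $a$, and put
\[
  h(t)=N(t)-\sum_{j=1}^\ell\max\{t,a_j\}.
\]
Then $\varphi(t)=h(0)-h(t)$. For $\rho,r>0$, let
\[
  A_n(\rho,r)=\{\,y\in L:|y|<\rho,\ \|T^ny\|<r\,\}.
\]

\begin{lemma}\label{lem:measure}
Let $t\ge0$, $\rho_n=e^{(-t+o(1))n}$ and $r_n=e^{(-\tau+o(1))n}$. Then
\[
  \L(A_n(\rho_n,r_n))=e^{(h(t)+o(1))n}.
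\]
\end{lemma}

\begin{proof}
By monotonicity, it is enough to estimate the measure of
\[
  \bigcup_{u\in\Lambda_n}c_nP_n(t)\cap(u+c_nQ_n)
\]
for an arbitrary sequence $c_n=e^{o(n)}$. For large $n$ the union is
disjoint. The piece indexed by $u$ is empty unless $u\in c_nK_n(t)$, and it
lies in a translate of $2c_n(P_n(t)\cap Q_n)$. If
$u\in\frac12c_nK_n(t)$, then it contains a translate of
$\frac12c_n(P_n(t)\cap Q_n)$.

As in Lemma~\ref{lem:boxes}, the set $L\cap Q_n$ is comparable to a box with
sides $e^{-a_jn}$ in a fixed basis of $L$. In that basis, $P_n(t)$ is
comparable to a cube with side $e^{-tn}$. Hence
\[
  \L(P_n(t)\cap Q_n)\asymp\prod_je^{-n\max\{t,a_j\}},
\]
and the lemma follows from Proposition~\ref{prop:count}(a).
\end{proof}

\section{The upper bound on $\hdim(M\cap W)$}\label{sec:upper}

In this section we put $r_n=\max\{\psi(n),e^{-\tau n}\}$. By the definition
of $\tau$, we have $r_n=e^{(-\tau+o(1))n}$.

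\subsection{Covering the level sets}

\begin{lemma}\label{lem:upper}
For every $\gamma$ and every $(z_n)$, we have $\hdim(M\cap W)\le s(L)$.
\end{lemma}

\begin{proof}
Fix $t>0$ and a ball $B\subset M$ of radius $1$. If $B\cap E_n$ is
non-empty, let $x_1,\ldots,x_{J_n}$ be a maximal $2e^{-tn}$-separated subset
of it. The sets $x_j+A_n(e^{-tn},r_n)$ are disjoint, and all of them lie in
$x_1+A_n(3,3r_n)$. By Lemma~\ref{lem:measure},
\[
  J_n\le\frac{\L(A_n(3,3r_n))}{\L(A_n(e^{-tn},r_n))}
  =e^{(\varphi(t)+o(1))n}.
\]
The set $B\cap E_n$ is covered by $J_n$ balls of radius $2e^{-tn}$, and
$\sum_nJ_ne^{-\sigma tn}$ converges when $\sigma>\varphi(t)/t$. Therefore
$\hdim(B\cap W)\le\varphi(t)/t$. Now take $t=w_1,\ldots,w_d$.
\end{proof}

\subsection{Reduction to a smaller subspace}

When $L\not\subset U_L$, this cover can be wasteful, because most of $E_n$
is never visited again.

\begin{lemma}\label{lem:reduce}
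Suppose that $\tau\notin\mathcal E$, that $z_n=0$ for all $n$, and that
$\gamma$ has algebraic coordinates. Then $M\cap W\subset\Q^d+U_L$.
\end{lemma}

\begin{proof}
We use Section~\ref{sec:lattice} in $\R\times\R^d$, with the matrix
$\diag(1,b_1,\ldots,b_d)$. We give weight $0$ to $(1,\gamma)$ and to the
basis of $\{0\}\times L$, and weight $w_i$ to $(0,\e_i)$. The resulting
objects are marked with a tilde. Thus, for $a\ge0$,
\begin{gather*}
  \tilde\Lambda_n=\Z\times\Lambda_n,\qquad
  \tilde G_{p,j}=\{0\}\times G_{p,j},\\
  \tilde F_a=\R(1,\gamma)+(\{0\}\times F_{0,a}).
\end{gather*}
In particular $\tilde D(\{0\}\times U)=D_0(U)$ for every rational
$U\subset\R^d$.

Let $x\in M\cap W$. For infinitely many $n$ there is $u_n\in\Lambda_n$ with
$u_n-x\in r_ne^{\tau n}Q_n$. Then $u_n\to x$, and
\[
  (1,u_n)=(1,\gamma)+(0,x-\gamma)+(0,u_n-x)\in e^{o(n)}\tilde K_n.
\]
Apply Lemma~\ref{lem:subspace} with $V=\{0\}\times U_L$ and $\eta=0$. We
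obtain a rational subspace $\tilde U\supset V$ which contains $(1,u_n)$ for
infinitely many $n$, and which satisfies $\tilde D(\tilde U)\ge D_0(U_L)$.

Let $U=\{u:(0,u)\in\tilde U\}$, which contains $U_L$. Passing from
$\tilde U$ to $\{0\}\times U$ does not change the sum in \eqref{eq:D}. It
does not increase the integrand, which is the dimension of the image of the
subspace modulo $\tilde F_a$. Hence $D_0(U)\ge\tilde D(\tilde U)$, and so
$D_0(U)=D_0(U_L)$.

The dimension of $F_{0,a}$ jumps at $a>0$ by at most $\#\{i:w_i=a\}$. So the
non-zero weights of an adapted basis form a subfamily of
$(w_1,\ldots,w_d)$. By \eqref{eq:weights}, there is a set
$I\subset\{1,\ldots,d\}$ with
\[
  0=D_0(U)-D_0(U_L)=\log q(U,U_L)-\sum_{i\in I}(\beta_i+\tau).
\]
Since $\tau\notin\mathcal E$, the set $I$ is empty. Therefore
$q(\tilde U,V)=q(U,U_L)=1$.

Put $X=\tilde U/V$. By Lemma~\ref{lem:boxes}(b), the index of
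$\tilde\Lambda_0^X$ in $\tilde\Lambda_n^X$ is bounded. So all the lattices
$\tilde\Lambda_n^X$ lie in $k^{-1}\tilde\Lambda_0^X$, for one integer
$k\ge1$. This discrete set contains the image of $(1,u_n)$ for infinitely
many $n$, and hence also the image of $(1,x)$. Thus $x$ is congruent modulo
$U_L$ to a rational vector.
\end{proof}

\begin{lemma}\label{lem:upper2}
If $\tau\notin\mathcal E$ and $z_n=0$ for all $n$, then
$\hdim(L\cap W)\le s(L_\infty)$.
\end{lemma}

\begin{proof}
If $\gamma$ is algebraic and $u\in\Q^d$, then $(\gamma+L_k)\cap(u+U_{L_k})$
is either empty or a translate of $L_{k+1}$ by an algebraic vector. Repeated
use of Lemma~\ref{lem:reduce} shows that $L\cap W$ lies in countably many
translates of $L_\infty$. Apply Lemma~\ref{lem:upper} to each of them.
\end{proof}

\section{Lower bound on Hausdorff dimension}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\ell\ge1$. Suppose either that $U_L=\R^d$, or that $L\subset U_L$,
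$\gamma=0$ and $z_n=0$ for all $n$. Let $\Omega\subset M$ be an open cube of
side $1$, regarded as a subset of $\T^\ell$. Then
$\Omega\cap W\in\mathcal G^{s(L)}(\T^\ell)$.
\end{theorem}

Throughout the proof, $n$ is large and belongs to a fixed infinite set along
which $\psi(n)=e^{(-\tau+o(1))n}$. Let $\delta_0$ be given by
Proposition~\ref{prop:count}(b) for the bodies $K_n(0)$. In both cases
$L\subset U_L$. By Lemma~\ref{lem:phi}, we can therefore fix
$0<\delta<\min\{\delta_0,w_1\}$ with
\begin{equation}\label{eq:delta}
  h(0)-h(\delta)=\varphi(\delta)=\ell\delta.
\end{equation}
Put $\rho_n=1/\lceil e^{\delta n}\rceil$.

\subsection{The measures}

\begin{lemma}\label{lem:dense}
For every $x\in M$ there is $x'\in M$ with $|x'-x|<\rho_n/4$ and
$\|T^nx'-z_n\|<\psi(n)/2$.
\end{lemma}

\begin{proof}
Under either hypothesis, $x-T^{-n}z_n\in U_L$. By
Proposition~\ref{prop:count}(b),
\[
  x-T^{-n}z_n=u+e^{-\delta_0n}(y+y')
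\]
for some $u\in\Lambda_n$, $y\in P_n(0)$ and $y'\in Q_n$. The point
$x'=x-e^{-\delta_0n}y$ lies in $M$. It satisfies
$|x'-x|\le e^{-\delta_0n}$ and $\|T^nx'-z_n\|\le e^{-(\delta_0+\tau)n}$,
which is enough for large $n$.
\end{proof}

Divide $\Omega$ into $\rho_n^{-\ell}$ cubes $\Delta$ of side $\rho_n$. Let
$x_\Delta$ be the point obtained by applying Lemma~\ref{lem:dense} to the
centre of $\Delta$, and put $Y_n=A_n(\rho_n/4,\psi(n)/2)$. Then
$x_\Delta+Y_n\subset\Delta\cap E_n$. Define
\[
  \mu_n=\frac{\rho_n^\ell}{\L(Y_n)}\sum_\Delta\L|_{x_\Delta+Y_n}.
\]
We have $\mu_n(\Omega\cap E_n)=1$ and $\mu_n(\Delta)=\L(\Delta)$ for every
$\Delta$. Hence $\mu_n$ converges weakly to Lebesgue measure on $\T^\ell$.
By Lemma~\ref{lem:measure} and \eqref{eq:delta},
\begin{equation}\label{eq:density}
  \frac{\rho_n^\ell}{\L(Y_n)}=e^{(-\ell\delta-h(\delta)+o(1))n}
  =e^{(-h(0)+o(1))n}.
\end{equation}

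\subsection{Estimate of the energy}

\begin{lemma}\label{lem:frostman}
If $0<\sigma<s(L)$, then $\mu_n(B(x,\rho))\lesssim\rho^\sigma$, uniformly in
$x\in\T^\ell$ and $0<\rho\le1$.
\end{lemma}

\begin{proof}
If $\rho\ge e^{-\delta n}$, then $B(x,\rho)$ meets
$\lesssim(\rho/\rho_n)^\ell$ cubes $\Delta$, so its measure is
$\lesssim\rho^\ell\le\rho^\sigma$. It remains to consider $\rho=e^{-tn}$
with $t\ge\delta$. Write $s=s(L)$, and choose $\varepsilon>0$ with
$(s+1)\varepsilon<(s-\sigma)\delta$.

Case 1: $\delta\le t\le w_d$. The ball meets a bounded number of cubes
$\Delta$. The differences of points of $B(x,\rho)\cap(x_\Delta+Y_n)$ lie in
$A_n(2\rho,\psi(n))$. So for each fixed $t$, Lemma~\ref{lem:measure} and
\eqref{eq:density} give
\[
  \mu_n(B(x,e^{-tn}))\le e^{(h(t)-h(0)+o(1))n}=e^{(-\varphi(t)+o(1))n},
\]
uniformly in $x$. We apply this to a finite set of values of $t$ which
contains $\delta$ and has gaps less than $\varepsilon$ in $[\delta,w_d]$. By
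monotonicity and Lemma~\ref{lem:phi}, for large $n$ and all
$t\in[\delta,w_d]$,
\[
  \mu_n(B(x,e^{-tn}))\le e^{-(s(t-\varepsilon)-\varepsilon)n}
  \le e^{-\sigma tn}.
\]

Case 2: $t>w_d$. Since $N(t)\ge0$ and $a_j\le w_d$, we have
$h(t)\ge-\ell t$. Hence $h(0)+\ell t\ge\varphi(t)\ge st$. The density of
$\mu_n$ is bounded by \eqref{eq:density}, so
\[
  \mu_n(B(x,e^{-tn}))\lesssim e^{-(h(0)+\ell t-\varepsilon)n}
  \le e^{-(st-\varepsilon)n}\le e^{-\sigma tn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\varphi$ is non-decreasing, \eqref{eq:delta} shows that $s(L)>0$. Let
$0<\sigma'<\sigma<s(L)$. By Lemma~\ref{lem:frostman},
\[
  \int|x-y|^{-\sigma'}\,\mathrm d\mu_n(y)
  \lesssim\sum_{k\ge0}2^{k\sigma'}\mu_n(B(x,2^{-k}))\lesssim1
\]
uniformly in $x$. So the $\sigma'$-energies of $\mu_n$ are bounded. By
Lemma~\ref{lem:energy}, the $G_\delta$ set $\Omega\cap W$ contains a member
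of $\mathcal G^{\sigma'}(\T^\ell)$. Now let $\sigma'\to s(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the zero subspace we have $s(\{0\})=0$, and there is nothing to prove.
Part (i) is Lemma~\ref{lem:upper}, and (ii) follows from (i) and
Theorem~\ref{thm:lower}.

For (iii), note that $L_\infty\subset U_{L_\infty}$ by construction. Thus
(ii) gives
\[
  \hdim(L\cap W)\ge\hdim(L_\infty\cap W)=s(L_\infty)
\]
for every $\tau$. If $\tau\notin\mathcal E$, then Lemma~\ref{lem:upper2}
gives the opposite inequality. Finally, let $L$ be a line. If
$L\subset U_L$, we apply (ii). Otherwise $L\cap U_L=\{0\}$, so $s(L)=0$ by
Lemma~\ref{lem:phi}, and we apply (i).
\end{proof}

\section{Explicit formulae and counterexamples}\label{sec:examples}

\subsection{Lines in the plane}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let $0\le t\le w_2$. From \eqref{eq:D} we read off
\begin{gather*}
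  D_t(\R\e_1)=-\tau,\qquad D_t(\R\e_2)=\beta_2-\max\{t,w_1\},\\
  D_t(\R^2)=\beta_2-\tau-t,
\end{gather*}
and $D_t(L)=g-t$ if $L$ is rational. Any other rational line $U$ has
\[
  D_t(U)=\log\gcd(b_1,b_2)-\max\{t,w_1\}\le D_t(\R\e_2).
\]
Put $\kappa=\max\{\beta_2-\tau,g\}$, so that $0\le\kappa\le\beta_2$. Then
$N(0)=\kappa$, $N(w_1)=(\beta_2-w_1)_+$ and $N(w_2)=0$. Since
$L\cap C_a=\{0\}$ for $a<w_2$, we obtain
\[
  s(L)=\min\Bigl\{\frac{\kappa-\beta_2+w_1}{w_1},\frac{\kappa}{w_2}\Bigr\}.
\]
If $\kappa=\beta_2-\tau$, the first term is $\beta_1/w_1$. Otherwise it is
at least $\beta_1/w_1\ge g/w_2=\kappa/w_2$. In both cases $s(L)$ is the
number in the statement.

If $\tau<\beta_2-g$, then only $\R^2$ maximises $D_0$, and
Theorem~\ref{main}(ii) applies. If $g=0$ and $\tau\ge\beta_2$, then
$s(L)=0$, and part (i) applies. If $M=L$ and $z_n=0$, part (iii) applies.

For Theorem~\ref{thm:abc}, take $(b_1,b_2)=(2,3)$, the diagonal, and
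$\tau=\lambda\log3$. The inequality
$\beta_1/(\beta_1+\tau)\ge(\beta_2-\tau)/(\beta_2+\tau)$ is equivalent to
$2\beta_1+\tau\ge\beta_2$, which holds because $4>3$.
\end{proof}

\subsection{Higher dimensions}

For $I\subset\{1,\ldots,d\}$, write $\R^I=\Span\{\e_i:i\in I\}$.

\begin{lemma}\label{lem:coprime}
If $b_1,\ldots,b_d$ are pairwise coprime, then $N(t)=\max_ID_t(\R^I)$, and
$U_L$ is one of the subspaces $\R^I$.
\end{lemma}

\begin{proof}
Each $G_{p,j}$ is zero or a coordinate axis. So the sum in \eqref{eq:D}
equals $\sum_{i\in I}\beta_i$, where $I=\{i:\e_i\in U\}$. Replacing $U$ by
its subspace $\R^I$ preserves this sum and does not increase the integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
(a) Let $0\le t\le w_d$ and put $w_0=0$. Given $I$, let $k$ be the largest
index outside $I$, with $k=0$ if there is none. The dimension of
$\R^I\cap F_{t,a}$ exceeds that of $\R^I\cap C_a$ by one if
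$\max\{t,w_k\}\le a<w_d$. For other $a$ the two are equal. Hence
\[
  D_t(\R^I)=w_d-\max\{t,w_k\}-\tau\,\#I.
\]
For given $k$, the best choice is $I=\{k+1,\ldots,d\}$. By
Lemma~\ref{lem:coprime},
\[
  N(t)=w_d-d\tau-\min_{0\le k\le d}\bigl(\max\{t,w_k\}-k\tau\bigr).
\]
If $w_k\le k\tau$ for some $k\ge1$, then a proper coordinate subspace
maximises $D_0$. It does not contain $L$, so $s(L)=0$ by
Lemma~\ref{lem:phi}. Otherwise $U_L=\R^d$ and
$\varphi(t)=\min_k(\max\{t,w_k\}-k\tau)$. For $k\ge1$, the ratio
$(\max\{t,w_k\}-k\tau)/t$ is then smallest at $t=w_k$, which gives
$s(L)=\min_{k\ge1}(1-k\tau/w_k)$. The claim follows from
Theorem~\ref{main}(i) and (ii).

(b) All the $w_i$ are equal to $w=\beta_1+\tau$. For $0\le t\le w$,
\[
  D_t(U)=(w-t)\dim(U\cap L)-\tau\dim U
  \le\frac{\dim U}{d}\bigl(\ell(w-t)-d\tau\bigr),
\]
with equality for $U=\R^d$. So $N(t)=(\ell(w-t)-d\tau)_+$ and
$s(L)=(\ell-d\tau/w)_+$. If $s(L)>0$, then only $\R^d$ maximises $D_0$.
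Again we apply Theorem~\ref{main}(i) and (ii).
\end{proof}

\begin{remark}
One cannot replace $L_\infty$ by $L$ in Theorem~\ref{main}(iii). Let
$T=\diag(2,3,5,7)$, $L=\{(x,x,y,x+y)\}$, $z_n=0$ and $\psi(n)=e^{-\tau n}$
with $\log7<\tau<\log(35/3)$. Fractions with denominators $2^n$ and $3^n$
are either equal to the same integer or at least $6^{-n}$ apart. So a point
of $L\cap W$ has $x\in\Z$, and in the same way $y\in\Z$. Thus $L\cap W$ is
countable. On the other hand, $D_0(\R^{\{3,4\}})=\log(35/3)-\tau>0$, while
$D_0(\R^I)\le\sum_{i\in I}(\beta_i-w_1)\le0$ whenever $\R^I\cap L=\{0\}$. By
Lemmas~\ref{lem:coprime} and~\ref{lem:phi}, $\varphi(t)>0$ for small $t>0$.
As $\varphi$ is non-decreasing, $s(L)>0$.
\end{remark}

\subsection{Bi-Lipschitz curves}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
(a) Put $\theta=e^{-\tau}/b_1<\frac12$ and $A=3(1-\theta)/(1-2\theta)$.
Since $\tau>\beta_2-\beta_1$, we can choose $n_0$ such that
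\[
  A\theta^n\le\tfrac12b_2^{-n}\quad\text{for }n\ge n_0,\qquad
  \pi A\sum_{n\ge n_0}e^{-\tau n}<\tfrac12.
\]
Let $\chi(x)=\cos^2(\pi x)$ for $|x|\le\frac12$, and $\chi(x)=0$ otherwise.
Starting from $f_{n_0-1}(x)=x$, define
\[
  f_n(x)=f_{n-1}(x)+\sum_{k\in\Z}c_{n,k}\,\chi(b_1^nx-k).
\]
By the first condition on $n_0$, we can choose $|c_{n,k}|\le A\theta^n$ so
that
\[
  \dist(f_n(kb_1^{-n}),b_2^{-n}\Z)\ge A\theta^n\quad\text{for all }k.
\]
We have $|f_n'-f_{n-1}'|\le\pi Ae^{-\tau n}$. So $f_n$ converges to a $C^1$
function $f$ with $|f'-1|<\frac12$. Moreover,
$|f-f_n|\le A\theta^{n+1}/(1-\theta)$, which gives
\[
  \dist(f(kb_1^{-n}),b_2^{-n}\Z)\ge3\theta^n
  \quad\text{for all }k\text{ and all }n\ge n_0.
\]
Suppose that $n\ge n_0$ and $\|b_1^nx\|<\psi(n)$. Then
$|x-kb_1^{-n}|<\theta^n$ for some $k$, and so
\[
  \dist(f(x),b_2^{-n}\Z)\ge\tfrac32\theta^n>\psi(n)b_2^{-n}.
\]
Hence $(x,f(x))\notin W$ for every $x$.

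(b) The set of $\alpha\in(1,2)$ with
\begin{equation}\label{eq:slope}
  \|\alpha(b_2/b_1)^n\|<\tfrac12\psi(n)b_1^{-n}
\end{equation}
is open, and it is $(b_1/b_2)^n$-dense for large $n$. So the $\alpha$ which
satisfy \eqref{eq:slope} for infinitely many $n$ form a dense $G_\delta$
set. Take such an $\alpha$ and such an $n$. If $0\le k\le b_1^n$ and
$|x-kb_1^{-n}|<\frac14\psi(n)b_2^{-n}$, then
\[
  \|b_1^nx\|<\psi(n),\qquad
  \|b_2^n\alpha x\|\le k\|\alpha(b_2/b_1)^n\|+\tfrac12\psi(n)<\psi(n).
\]
Let $\sigma<\beta_1/(\beta_2+\tau)$. For large $n$, the intervals with
centres $kb_1^{-n}$ and radii $(\frac14\psi(n)b_2^{-n})^\sigma$ cover
$[0,1]$. By the mass transference principle \cite{BV}, the limsup of the
original intervals has dimension at least $\sigma$. Every $x$ in this limsup
set satisfies $(x,\alpha x)\in W$.
\end{proof}

\end{document}
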